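\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\imun}{\sqrt{-1}}
\newcommand{\res}{\mathrm{Res}}
\newcommand{\ext}{\mathrm{E}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hol}{\mathcal{H}}
\newcommand{\mx}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of the semiclassical\\ Ohsawa-Takegoshi extension theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that, for high powers of a positive line bundle, the $L^2$-minimal holomorphic extension of a section given on a submanifold is close to its extension by a Gaussian in the normal directions. We give a short proof of this theorem for manifolds of bounded geometry, including the asymptotics of the norm and the characterization of totally geodesic submanifolds by the size of the error. The proof uses neither Bergman kernel asymptotics nor a previously known extension theorem. It combines H\"ormander's estimate with a mean value property on the normal discs.

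\tableofcontents

\section{Introduction}\label{sect_intro}

The purpose of this note is to give an elementary proof of the semiclassical Ohsawa-Takegoshi extension theorem of Finski \cite[Theorem 1.1]{FinOT}, in its original generality.

Let $X$ be a complex manifold of dimension $n$ and let $Y \subset X$ be an embedded complex submanifold of dimension $m$ and codimension $q := n - m \geq 1$. Neither is assumed compact. Let $(L, h^L)$ be a positive line bundle and $(F, h^F)$ a Hermitian holomorphic vector bundle on $X$, with Chern curvatures $R^L$, $R^F$. Writing $J$ for the complex structure, we equip $X$ with the K\"ahler metric
\begin{equation}\label{eq_omega}
	g^{TX} := \omega(\cdot, J \cdot), \qquad \omega := \frac{\imun}{2\pi} R^L,
\end{equation}
and $Y$ with the induced metric $g^{TY}$. The normal bundle $N$ is the orthogonal complement of $TY$ in $TX|_Y$. Projecting the Levi-Civita connection $\nabla^{TX}$ gives a connection $\nabla^N$ on it, and
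\[
	A := \nabla^{TX}|_Y - \nabla^{TY} \oplus \nabla^N
\]
is the \emph{second fundamental form}. We also choose volume forms $dv_X$, $dv_Y$. As in \cite{FinOT}, \emph{all these data are assumed to have bounded geometry}, which means the following.
\begin{enumerate}
	\item[(i)] The injectivity radii of $X$ and $Y$ are positive. In particular, $X$ and $Y$ are complete.
	\item[(ii)] The tensors $R^{TX}$, $R^L$, $R^F$, $A$ and all their covariant derivatives are bounded.
	\item[(iii)] For some $r_{\perp} > 0$, the map $\Phi(y, Z) := \exp^X_y(Z)$ is a diffeomorphism from the set $\{ (y, Z) \in N : |Z| < r_{\perp} \}$ onto a neighborhood $U$ of $Y$.
	\item[(iv)] The ratios of $dv_X$, $dv_Y$ to the Riemannian volume forms $dv_{g^{TX}}$, $dv_{g^{TY}}$, and the inverses of these ratios, are bounded with all their derivatives.
\end{enumerate}

For $p \in \mathbb{N}^*$, let $L^2(X)$, $L^2(Y)$ be the spaces of sections of $L^p \otimes F$ which are square integrable for $dv_X$, $dv_Y$. Let $\hol_p^X$, $\hol_p^Y$ be their closed subspaces of holomorphic sections, and $B_p^X$, $B_p^Y$ the orthogonal projections onto them. We shall see that for large $p$ restriction maps $\hol_p^X$ onto $\hol_p^Y$. The \emph{extension operator}
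\[
	\ext_p : L^2(Y) \to \hol_p^X
\]
then sends $g$ to the section of smallest norm whose restriction to $Y$ is $B_p^Y g$. Its norm is the best constant in the corresponding extension theorem of Ohsawa-Takegoshi type \cite{OT}.

We use $(y, Z)$ as coordinates on $U$, and we identify the fibers of $L$, $F$ and $TX$ at $(y, Z)$ with those at $y$ by parallel transport along $t \mapsto \exp_y^X(tZ)$. With $dZ$ the Euclidean volume form on the fibers of $N$, define $\kappa_N : U \to \mathbb{R}_+$ and $\kappa : Y \to \mathbb{R}_+$ by
\[
	dv_X = \kappa_N \, dv_Y \wedge dZ, \qquad \kappa := \kappa_N|_Y.
\]
By (iv), $\kappa$ lies between two positive constants. It equals $1$ when
\begin{equation}\label{eq_riem}
	dv_X = dv_{g^{TX}}, \qquad dv_Y = dv_{g^{TY}}.
\end{equation}
Finally, take a smooth $\rho : \mathbb{R}_+ \to [0, 1]$ equal to $1$ on $[0, \frac14]$ and to $0$ on $[\frac12, \infty[$. The model for $\ext_p$ is the operator $\ext_p^0 : L^2(Y) \to L^2(X)$ given on $U$ by
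\begin{equation}\label{eq_ext0}
	(\ext_p^0 g)(y, Z) := (B_p^Y g)(y) \, \exp\Big( - \frac{\pi p}{2} |Z|^2 \Big) \, \rho\Big( \frac{|Z|}{r_{\perp}} \Big),
\end{equation}
and by zero elsewhere.

\begin{thm}[Finski]\label{thm_main}
	There are $C > 0$, $p_1 \in \mathbb{N}^*$, such that for $p \geq p_1$, restriction maps $\hol_p^X$ onto $\hol_p^Y$, and in operator norm
	\begin{equation}\label{eq_main}
		\big\| \ext_p - \ext_p^0 \big\| \leq C p^{- \frac{n - m + 1}{2}}.
	\end{equation}
	As $p \to \infty$, one has
	\begin{equation}\label{eq_norm}
		\big\| \ext_p^0 \big\| \sim p^{- \frac{n - m}{2}} \sup_{y \in Y} \kappa_N^{\frac12}(y).
	\end{equation}
	Under assumption (\ref{eq_riem}), the order in (\ref{eq_main}) can be improved if and only if $Y$ is totally geodesic. More precisely, there is then $c > 0$ such that for $p \geq p_1$,
	\begin{align}
		\big\| \ext_p - \ext_p^0 \big\| &\leq C p^{- \frac{n - m + 2}{2}} \qquad \text{if } A \equiv 0, \label{eq_geod} \\
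		\big\| \ext_p - \ext_p^0 \big\| &\geq c \, p^{- \frac{n - m + 1}{2}} \qquad \text{if } A \not\equiv 0. \label{eq_nongeod}
	\end{align}
\end{thm}

\begin{rem}
	a) The surjectivity of the restriction is an output of our argument, obtained together with (\ref{eq_main}).

	b) We prove (\ref{eq_nongeod}) in a stronger form: for suitable $g$, the section $\ext_p^0 g$ is that far from \emph{every} holomorphic section on $X$.

	c) The article \cite{FinOT} also contains pointwise estimates and full expansions of the Schwartz kernel of $\ext_p$, from which Theorem \ref{thm_main} is deduced there. We do not use these finer results, and we do not reprove them.
\end{rem}

The bound on derivatives \cite[Corollary 1.3]{FinOT} follows at once.

\begin{cor}\label{cor_der}
	There is $p_1 \in \mathbb{N}^*$ such that for every $k \in \mathbb{N}$ there is $C > 0$ with $\| \nabla^k \ext_p g \| \leq C p^{- \frac{n - m - k}{2}} \| g \|$ for all $p \geq p_1$, $g \in \hol_p^Y$.
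\end{cor}

Let us compare our method with the earlier ones. Theorem \ref{thm_main} was proved in \cite{FinOT} and, in a different way, in \cite{FinJet}; see also the account in \cite{FinSurv}. Both proofs first establish an extension theorem with a bound of the right order in $p$. They then appeal to the exponential decay of the Bergman kernel, due to Ma-Marinescu \cite{MM}, and to its off-diagonal expansion, due to Dai-Liu-Ma \cite{DLM}. These are transferred to the kernel of $\ext_p$ by a calculus of kernels in Fermi coordinates, combined with a localization and a resolvent expansion in \cite{FinOT}, and with the asymptotic characterization of Toeplitz operators from \cite{FinToepl} in \cite{FinJet}. Sun's study \cite{Sun} of sections vanishing along $Y$ likewise rests on an extension theorem and on off-diagonal expansions.

We need none of these tools. Let $G_p$ be the Gaussian extension multiplied by $p^{q/2}$, and $\res_p$ the restriction multiplied by $p^{-q/2}$. We check three approximate identities:
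\[
	G_p^* G_p \approx \kappa, \qquad
	B_p^X G_p \approx G_p \ \text{ on } \hol_p^Y, \qquad
	G_p^* \approx \kappa \, \res_p \ \text{ on } \hol_p^X.
\]
The first is a Gaussian integral and the second follows from H\"ormander's estimate. The third is the key point: the Gaussian average of a holomorphic section over a normal fiber reproduces its value at the center. It comes from the Cauchy-Pompeiu formula in one variable. A few lines of Hilbert space theory then give (\ref{eq_main}) and (\ref{eq_geod}). For (\ref{eq_nongeod}), we pair $\dbar G_p g$ with one test section.

Several ingredients are borrowed. The smallness of $\dbar \ext_p^0 g$ was observed in \cite[\S 4]{FinOT}, following Bismut-Lebeau \cite{BisLeb}, and was used there with a singular weight. The description of $\ext_p$ through the adjoint of the restriction underlies the multiplicative defect of \cite{FinToepl}, \cite{FinJet}, and duality is also central in Berndtsson-Lempert \cite{BerLem}. When $Y$ is a point, the second and third identities are the familiar properties of the peak sections of Tian \cite{Tian}; see also Donaldson \cite{Don} and \cite[\S 3]{Sun}. Correcting an approximate extension by a Neumann series is a standard device, which appears in \cite[\S 5.4]{FinOT} as well. Our contribution is to prove the third identity directly along a submanifold of any dimension, and to show that the three identities suffice.

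Section \ref{sect_prelim} collects the classical estimates we use and describes the geometry of $U$. The three identities are proved in Section \ref{sect_gauss}, and Theorem \ref{thm_main} in Section \ref{sect_proof}.

\textbf{Notations.} We write $(\cdot, \cdot)$ for $g^{TX}$, and $\langle \cdot, \cdot \rangle$ for Hermitian products, which are linear in the first argument. Unmarked norms $\| \cdot \|$ are $L^2$-norms or operator norms. The symbol $\nabla$ denotes connections induced by the Chern and Levi-Civita connections. A vector $v \in T_y X$, $y \in Y$, is decomposed as $v = v_Y + v_N$ with $v_Y \in T_y Y$, $v_N \in N_y$. The integer $p$ is always large. Constants, including those in $O(\cdot)$, do not depend on $p$, on the point, or on the section considered.

\section{Holomorphic sections near the submanifold}\label{sect_prelim}

This section contains the preliminaries. Section \ref{sect_class} recalls two standard estimates, and Section \ref{sect_tube} expands the metric and the connection along normal geodesics. Observe that by (ii) and the Gauss equation, $Y$, $L|_Y$ and $F|_Y$ have bounded geometry as well.

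\subsection{The estimates of H\"ormander and Cauchy}\label{sect_class}

Our only global tool is the following form of H\"ormander's estimate \cite{Hor}.

\begin{thm}[{\cite[Th\'eor\`eme 4.1]{Dem}}]\label{thm_horm}
	Let $V$ be a Hermitian holomorphic vector bundle on a complete K\"ahler manifold $(M, \omega)$. Suppose that $\imun R^{V \otimes K_M^{-1}} \geq \lambda \omega \otimes \mathrm{Id}$ in the sense of Nakano, with $\lambda > 0$. Then every $\dbar$-closed square integrable $V$-valued $(0,1)$-form $\alpha$ can be written as $\dbar u$ with $\| u \|^2 \leq \lambda^{-1} \| \alpha \|^2$, for the Riemannian volume form.
\end{thm}

For $V = L^p \otimes F$ on $X$, condition (ii) allows $\lambda = 2 \pi p - C$. Apply the theorem to $\alpha = \dbar s$. Then $s - u \in \hol_p^X$, while $B_p^X s$ is the point of $\hol_p^X$ nearest to $s$. Since $dv_X$ is comparable with $dv_{g^{TX}}$, we get for every smooth $s \in L^2(X)$
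\begin{equation}\label{eq_horm}
	\| s - B_p^X s \| \leq C p^{-\frac12} \| \dbar s \|.
\end{equation}

The next lemma is the usual Cauchy estimate at the scale $p^{-1/2}$, cf. \cite{MM}.

\begin{lem}\label{lem_cauchy}
	Let $M$ be $X$ or $Y$. For every $k \in \mathbb{N}$ there is $C > 0$ such that for $f \in \hol_p^M$, $x \in M$,
	\begin{equation}\label{eq_cauchy}
		| \nabla^k f(x) |^2 \leq C p^{\dim M + k} \int_{\mathbb{B}(x, p^{-1/2})} |f|^2 dv_M,
		\qquad
		\| \nabla^k f \| \leq C p^{\frac{k}{2}} \| f \|,
	\end{equation}
	where $\mathbb{B}$ denotes the geodesic ball in $M$.
\end{lem}

\begin{proof}
	Use geodesic coordinates $w$ at $x$ and orthonormal frames of $L$, $F$ which are parallel along rays. By bounded geometry, on a ball of fixed radius the metric, its inverse, and the connection forms $\Gamma^L$, $\Gamma^F$ are bounded with all their derivatives, uniformly in $x$, see \cite[Theorems A, B]{Eich}. The same holds for $J$, which is parallel. Moreover, $\Gamma^L(0) = 0$. After dilating the coordinates by $\sqrt{p}$, the connection form of $L^p \otimes F$ becomes
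	\[
		p^{\frac12} \, \Gamma^L(w / \sqrt{p}) + p^{-\frac12} \, \Gamma^F(w / \sqrt{p}),
	\]
	which is bounded with all its derivatives on the unit ball, uniformly in $p$ and $x$. So $\dbar^* \dbar f = 0$ becomes a uniformly elliptic system on the unit ball with coefficients bounded in every $\mathcal{C}^l$-norm. Interior elliptic estimates bound the derivatives of $f$ at $0$ by its $L^2$-norm on this ball. Scaling back gives the first inequality. The second follows by integrating in $x$, as balls of radius $p^{-1/2}$ have volume $O(p^{-\dim M})$.
\end{proof}

\subsection{The metric and the connection in the tubular neighborhood}\label{sect_tube}

Recall that for $u, v \in TY$, the endomorphism $A(u)$ is skew-symmetric, exchanges $TY$ and $N$, and satisfies $A(u) v = A(v) u$. It commutes with $J$, since $X$ is K\"ahler and $Y$ is complex. Hence $A(Ju) v = A(v) Ju = J A(u) v$, and taking adjoints we get
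\begin{equation}\label{eq_antilin}
	A(Ju) Z = - J A(u) Z, \qquad u \in TY, \ Z \in N.
\end{equation}
In particular, the endomorphism $u \mapsto A(u) Z$ of $TY$ has trace zero.

The connection $\nabla^N$ identifies the tangent space of $N$ at $(y, Z)$ with $T_y Y \oplus N_y = T_y X$. We have also identified $T_{\Phi(y, Z)} X$ with $T_y X$, by a parallel transport which preserves $g^{TX}$ and $J$. So we may view $d\Phi$ as an endomorphism of $T_y X$. Likewise, $L^p \otimes F$ is identified over $U$ with the pull-back of its restriction to $Y$. We denote the pull-back connection by $\nabla^0$.

\begin{lem}\label{lem_tube}
	At a point $(y, Z) \in U$, for $\xi \in T_y X$, we have
	\begin{align}
		d\Phi(\xi) &= \xi + A(\xi_Y) Z + O\big( |Z|^2 |\xi| \big), \label{eq_dphi} \\
		\nabla_{d\Phi(\xi)} &= \nabla^0_{\xi} - \imun \pi p \, (JZ, \xi) + O\big( (|Z| + p |Z|^3) |\xi| \big), \label{eq_conn}
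	\end{align}
	where the last remainder is an endomorphism of $(L^p \otimes F)_y$. Moreover,
	\begin{equation}\label{eq_kappa}
		\kappa_N(y, Z) = \kappa(y) + O(|Z|), \quad \text{and} \quad \kappa_N(y, Z) = 1 + O(|Z|^2) \ \text{ under (\ref{eq_riem})}.
	\end{equation}
\end{lem}

\begin{proof}
	Take a curve $(y(s), Z(s))$ in $N$ with velocity $\xi$ at $s = 0$, and consider the family of geodesics $\exp^X_{y(s)}(t Z(s))$, $t \in [0, 1]$. Its variation field $\eta(t)$ at $s = 0$ is a Jacobi field with
	\[
		\eta(0) = \xi_Y, \qquad \eta'(0) = \xi_N + A(\xi_Y) Z, \qquad |\eta''| \leq C |Z|^2 |\eta|.
	\]
	Gronwall's lemma gives $\eta = O(|\xi|)$. Therefore, in a parallel frame,
	\begin{equation}\label{eq_jacobi}
		\eta(t) = \xi_Y + t \big( \xi_N + A(\xi_Y) Z \big) + O\big( |Z|^2 |\xi| \big).
	\end{equation}
	At $t = 1$ this is (\ref{eq_dphi}). By the remark after (\ref{eq_antilin}), it follows that $\det d\Phi = 1 + O(|Z|^2)$. Together with (iv), this gives (\ref{eq_kappa}).

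	The difference of two connections is a tensor, so it suffices to check (\ref{eq_conn}) on sections $\sigma$ which are parallel along normal geodesics. For these, $\nabla_t \sigma = 0$ on our family of geodesics, so that $\nabla_t \nabla_s \sigma = R^{L^p \otimes F}(Z, \eta(t)) \sigma$ at $s = 0$. Integrating in $t$ and using (\ref{eq_omega}), we obtain
	\[
		\nabla_{d\Phi(\xi)} \sigma - \nabla^0_{\xi} \sigma
		= \int_0^1 \Big( - 2 \pi \imun \, p \, \big( JZ, \eta(t) \big) + R^F \big( Z, \eta(t) \big) \Big) dt \cdot \sigma.
	\]
	The term with $R^F$ is $O(|Z| |\xi|)$. Since $JZ$ is orthogonal to $T_y Y$, (\ref{eq_jacobi}) gives $(JZ, \eta(t)) = t (JZ, \xi) + O(|Z|^3 |\xi|)$, and (\ref{eq_conn}) follows.
\end{proof}

By (\ref{eq_dphi}), we can fix $0 < r < r_{\perp} / 2$ such that $\| d\Phi^{-1} \| \leq 2$ for $|Z| \leq 2r$. As long as a path in $X$ stays in this region, its image in $N$ is at most twice as long. Since $Y$ is complete, we deduce that for $|Z| \leq r$ and $\delta < r/2$, the ball in $X$ satisfies
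\begin{equation}\label{eq_ball}
	\mathbb{B}\big( (y, Z), \delta \big) \subset \big\{ (y', Z') \in U : \dist_Y(y, y') \leq 2 \delta, \ |Z'| \leq |Z| + 2 \delta \big\}.
\end{equation}
In particular, the tube $\{ |Z| \leq r/2 \}$ is closed in $X$. For a smooth section $f$ on $X$, put
\[
	\mx_k f(y) := \sup_{Z \in N_y, \, |Z| \leq r} | \nabla^k f(y, Z) |.
\]

\begin{lem}\label{lem_max}
	For $f \in \hol_p^X$ and $k = 0, 1$, we have $\| \mx_k f \|_{L^2(Y)} \leq C p^{\frac{q + k}{2}} \| f \|$.
\end{lem}

\begin{proof}
	By (\ref{eq_cauchy}) and (\ref{eq_ball}), $\mx_k f(y)^2$ is at most $C p^{n + k}$ times the integral of $|f|^2$ over the set of $(y', Z') \in U$ with $\dist_Y(y, y') \leq 2 p^{-1/2}$. Integrate in $y$. Each point $(y', Z')$ is counted for $y$ in a ball of $Y$ of volume $O(p^{-m})$, so Fubini's theorem gives the claim.
\end{proof}

Consequently, the normalized restriction
\[
	\res_p : \hol_p^X \to L^2(Y), \qquad \res_p f := p^{-\frac{q}{2}} f|_Y,
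\]
is bounded and takes values in $\hol_p^Y$.

\section{Three estimates for the Gaussian extension}\label{sect_gauss}

Here we prove the three identities announced in the introduction. For $Z \in N$, set
\[
	\gamma_p(Z) := p^{\frac{q}{2}} \exp\Big( - \frac{\pi p}{2} |Z|^2 \Big), \qquad \chi_p(Z) := \gamma_p(Z) \, \rho\Big( \frac{|Z|}{r} \Big).
\]
For every fixed $k \geq 0$, the integrals over a fiber $N_y \simeq \mathbb{C}^q$ satisfy
\begin{equation}\label{eq_moments}
	\int \gamma_p^2 \, dZ = 1, \qquad
	\int \gamma_p^2 |Z|^k dZ = O\big( p^{-\frac{k}{2}} \big), \qquad
	\int \gamma_p |Z|^k dZ = O\big( p^{-\frac{q + k}{2}} \big).
\end{equation}
The region $|Z| \geq r/4$, outside which $\chi_p = \gamma_p$, contributes $O(e^{-cp})$ to each of them, for some $c > 0$. Define $G_p : L^2(Y) \to L^2(X)$ by $(G_p \sigma)(y, Z) := \chi_p(Z) \sigma(y)$ on $U$ and by zero elsewhere. Its adjoint is
\begin{equation}\label{eq_adj}
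	(G_p^* f)(y) = \int_{N_y} \chi_p(Z) f(y, Z) \kappa_N(y, Z) \, dZ.
\end{equation}
The cut-off functions in $G_p$ and in (\ref{eq_ext0}) agree for $|Z| \leq r/4$, and $\kappa_N$ is bounded on $U$ by (\ref{eq_kappa}). Hence
\begin{equation}\label{eq_cutoff}
	\big\| p^{\frac{q}{2}} \ext_p^0 - G_p B_p^Y \big\| = O(e^{-cp}).
\end{equation}
To treat (\ref{eq_main}) and (\ref{eq_geod}) at once, we put
\[
	\eps_p :=
	\begin{cases}
		p^{-1}, & \text{if (\ref{eq_riem}) holds and $A \equiv 0$}, \\
		p^{-1/2}, & \text{otherwise}.
	\end{cases}
\]

\begin{prop}\label{prop_three}
	For all $\sigma \in L^2(Y)$, $g \in \hol_p^Y$ and $f \in \hol_p^X$, we have
	\begin{align}
		\| G_p^* G_p \sigma - \kappa \sigma \| &\leq C \eps_p \| \sigma \|, \label{eq_isom} \\
		\| G_p g - B_p^X G_p g \| &\leq C \eps_p \| g \|, \label{eq_almhol} \\
		\| G_p^* f - \kappa \, \res_p f \| &\leq C \eps_p \| f \|. \label{eq_mean}
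	\end{align}
\end{prop}

The first estimate is immediate. Indeed, by (\ref{eq_adj}), $G_p^* G_p$ is the multiplication by $\int \chi_p^2 \kappa_N dZ$, which is $\kappa + O(\eps_p)$ by (\ref{eq_kappa}) and (\ref{eq_moments}). We turn to the other two.

\subsection{Almost holomorphicity, a proof of (\ref{eq_almhol})}\label{sect_almhol}

We compute the covariant derivative of a Gaussian extension and take its $(0,1)$-part.

\begin{lem}\label{lem_der}
	Let $\sigma$ be a smooth section of $L^p \otimes F$ on $Y$. At a point $(y, Z)$ with $|Z| \leq r$, for a unit vector $v \in T_y X$, we have
	\begin{multline}\label{eq_der}
		\nabla_v G_p \sigma = \chi_p \cdot \Big( \nabla_{v_Y} \sigma - \nabla_{A(v_Y) Z} \sigma - \pi p \big( (Z, v) + \imun (JZ, v) \big) \sigma \Big)
		\\
		+ \gamma_p \cdot O\Big( |Z|^2 |\nabla \sigma| + \big( |Z| + p |Z|^3 \big) |\sigma| \Big).
	\end{multline}
\end{lem}

\begin{proof}
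	By (\ref{eq_dphi}), the vector $\xi := d\Phi^{-1}(v)$ equals $v - A(v_Y) Z + O(|Z|^2)$. As $A(v_Y) Z \in T_y Y$, we have $(Z, \xi) = (Z, v) + O(|Z|^3)$ and $(JZ, \xi) = (JZ, v) + O(|Z|^3)$. Since $\nabla^N$ is a metric connection, the derivative of $|Z|^2$ along $\xi$ is $2 (Z, \xi)$. Hence
	\[
		\nabla^0_{\xi} G_p \sigma = \chi_p \cdot \big( \nabla_{\xi_Y} \sigma - \pi p \, (Z, \xi) \sigma \big) + \gamma_p \cdot O\big( |Z| |\sigma| \big).
	\]
	The last term comes from the derivative of the cut-off function, which vanishes for $|Z| < r/4$. Now apply (\ref{eq_conn}).
\end{proof}

\begin{proof}[Proof of (\ref{eq_almhol})]
	Recall that $(\dbar s)(v) = \frac12 ( \nabla_v s + \imun \nabla_{Jv} s )$. Take $\sigma = g \in \hol_p^Y$ in (\ref{eq_der}). The first and the third terms in the bracket are complex linear in $v$, so they do not contribute to $\dbar$. The second is antilinear by (\ref{eq_antilin}). By (\ref{eq_moments}) and (\ref{eq_cauchy}), the remainder has $L^2$-norm at most $C ( p^{-1} \| \nabla g \| + p^{-1/2} \| g \| ) \leq C' p^{-1/2} \| g \|$. Thus
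	\begin{equation}\label{eq_dbar}
		(\dbar G_p g)(v) = - \chi_p \nabla_{A(v_Y) Z} \, g + \beta(v), \qquad \| \beta \| \leq C p^{-\frac12} \| g \|.
	\end{equation}
	The main term vanishes if $A \equiv 0$, and in general its norm is at most $C p^{-1/2} \| \nabla g \| \leq C' \| g \|$. In both cases $\| \dbar G_p g \| \leq C p^{1/2} \eps_p \| g \|$, and we conclude by (\ref{eq_horm}).
\end{proof}

\subsection{The mean value property, a proof of (\ref{eq_mean})}\label{sect_mean}

The normal discs are not complex submanifolds of $X$, but they are close enough to being so for the Cauchy formula to apply. For $\zeta = a + \imun b$, write $\zeta Z := a Z + b JZ$.

\begin{lem}\label{lem_circle}
	For $f \in \hol_p^X$, $y \in Y$ and $Z \in N_y$ with $|Z| \leq r$, we have
	\begin{equation}\label{eq_circle}
		\Big| \frac{1}{2\pi} \int_0^{2\pi} f\big( y, e^{\imun \theta} Z \big) d\theta - e^{- \frac{\pi p}{2} |Z|^2} f(y) \Big| \leq C \, Q(y, Z),
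	\end{equation}
	where $Q(y, Z) := |Z|^3 \mx_1 f(y) + ( |Z|^2 + p |Z|^4 ) \mx_0 f(y)$.
\end{lem}

\begin{proof}
	On the closed unit disc, consider the function with values in $(L^p \otimes F)_y$ given by
	\[
		u(\zeta) := e^{\frac{\pi p}{2} |\zeta Z|^2} f(y, \zeta Z).
	\]
	With the right-hand side evaluated at $(y, \zeta Z)$, we have
	\begin{equation}\label{eq_du}
		2 \frac{\partial u}{\partial \overline{\zeta}} = e^{\frac{\pi p}{2} |\zeta Z|^2} \Big( \nabla^0_Z f + \imun \nabla^0_{JZ} f + \pi p \, \zeta |Z|^2 f \Big).
	\end{equation}
	Apply Lemma \ref{lem_tube} at this point to the vertical vectors $\xi = Z$ and $\xi = JZ$. It gives
	\[
		\nabla^0_{\xi} f = \nabla_{\xi} f + \imun \pi p \, (J \zeta Z, \xi) f + O\big( Q(y, Z) \big).
	\]
	Now $\nabla_Z f + \imun \nabla_{JZ} f = 0$ because $f$ is holomorphic, and
	\[
		\imun \Big( (J \zeta Z, Z) + \imun (J \zeta Z, JZ) \Big) = \imun \big( - b + \imun a \big) |Z|^2 = - \zeta |Z|^2.
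	\]
	So the bracket in (\ref{eq_du}) is $O(Q(y, Z))$, and $| \partial u / \partial \overline{\zeta} | \leq C e^{\frac{\pi p}{2} |Z|^2} Q(y, Z)$ on the disc. By the Cauchy-Pompeiu formula, the mean of $u$ over the unit circle differs from $u(0) = f(y)$ by at most $2 \sup | \partial u / \partial \overline{\zeta} |$. Dividing by $e^{\frac{\pi p}{2} |Z|^2}$ gives (\ref{eq_circle}).
\end{proof}

\begin{proof}[Proof of (\ref{eq_mean})]
	Integrate (\ref{eq_circle}) over $N_y$ against the rotation invariant measure $\chi_p \, dZ$. Since $e^{- \frac{\pi p}{2} |Z|^2} = p^{-q/2} \gamma_p$, we get from (\ref{eq_moments}) that
	\[
		\Big| \int_{N_y} \chi_p(Z) f(y, Z) \, dZ - p^{-\frac{q}{2}} f(y) \Big|
		\leq C p^{-\frac{q}{2}} \Big( p^{-\frac32} \mx_1 f(y) + p^{-1} \mx_0 f(y) \Big).
	\]
	By (\ref{eq_kappa}) and (\ref{eq_moments}), replacing $\kappa_N(y, Z)$ by $\kappa(y)$ changes (\ref{eq_adj}) by at most $C p^{-q/2} \eps_p \mx_0 f(y)$. Therefore, pointwise on $Y$,
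	\[
		| G_p^* f - \kappa \, \res_p f | \leq C \eps_p \, p^{-\frac{q}{2}} \Big( p^{-\frac12} \mx_1 f + \mx_0 f \Big).
	\]
	Take $L^2$-norms and use Lemma \ref{lem_max}.
\end{proof}

\section{Asymptotics of the extension operator}\label{sect_proof}

We now prove Theorem \ref{thm_main}. Section \ref{sect_upper} treats the upper bounds, Section \ref{sect_norm} the norm of $\ext_p^0$, and Section \ref{sect_lower} the lower bound.

\subsection{The minimal extension, proofs of (\ref{eq_main}) and (\ref{eq_geod})}\label{sect_upper}

This step uses nothing but Proposition \ref{prop_three}. Let $\res_p^* : L^2(Y) \to \hol_p^X$ be the adjoint of $\res_p$, and define
\[
	T_p : \hol_p^Y \to \hol_p^X, \qquad T_p g := \res_p^* (\kappa g).
\]
The range of $T_p$ is orthogonal to $\ker \res_p$, the space of sections vanishing on $Y$. Taking adjoints in (\ref{eq_mean}) gives $\| B_p^X G_p g - T_p g \| \leq C \eps_p \| g \|$. With (\ref{eq_almhol}), this yields
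\begin{equation}\label{eq_tg}
	\| T_p g - G_p g \| \leq C \eps_p \| g \|, \qquad g \in \hol_p^Y.
\end{equation}
The operators $G_p$ are uniformly bounded by (\ref{eq_isom}), hence so are the $T_p$. Applying (\ref{eq_mean}), (\ref{eq_tg}) and (\ref{eq_isom}) in turn, we find that, up to errors of norm $O(\eps_p \| g \|)$,
\[
	\kappa \, \res_p T_p g \approx G_p^* T_p g \approx G_p^* G_p g \approx \kappa g.
\]
As $\kappa$ is bounded below, the endomorphism $\res_p T_p$ of $\hol_p^Y$ is $\mathrm{Id} + O(\eps_p)$. For large $p$ it is therefore invertible, with inverse $\mathrm{Id} + O(\eps_p)$.

For $g \in \hol_p^Y$, the holomorphic section $p^{-q/2} \, T_p (\res_p T_p)^{-1} g$ restricts to $g$ on $Y$. This proves surjectivity. The same section is orthogonal to $\ker \res_p$, so it is the extension of minimal norm:
\[
	p^{\frac{q}{2}} \ext_p = T_p (\res_p T_p)^{-1} B_p^Y.
\]
By (\ref{eq_tg}), the right-hand side is $G_p B_p^Y + O(\eps_p)$. In view of (\ref{eq_cutoff}), we obtain $\| \ext_p - \ext_p^0 \| \leq C p^{-q/2} \eps_p$, which is (\ref{eq_main}) and (\ref{eq_geod}). \qed

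\subsection{Peak sections, proofs of (\ref{eq_norm}) and Corollary \ref{cor_der}}\label{sect_norm}

The remaining assertions require sections on $Y$ which concentrate at a point. These are the peak sections of \cite{Tian}, and they are provided by (\ref{eq_almhol}) itself.

\begin{lem}\label{lem_peak}
	For every $y_0 \in Y$ there are $g_p \in \hol_p^Y$ with $\| g_p \| = 1$, such that for every bounded continuous function $\varphi$ on $Y$, we have $\int_Y \varphi |g_p|^2 dv_Y \to \varphi(y_0)$ as $p \to \infty$.
\end{lem}

\begin{proof}
	If $m = 0$, take sections supported at $y_0$. Otherwise, the pair $(Y, \{ y_0 \})$ satisfies the assumptions made on $(X, Y)$. Let $s_p$ be the Gaussian extension to $Y$ of a unit vector of $(L^p \otimes F)_{y_0}$. In geodesic coordinates $w$, the function $|s_p|^2$ is $p^m e^{- \pi p |w|^2}$ times a fixed cut-off function. So $|s_p|^2 dv_Y$ tends to a positive multiple of the Dirac mass at $y_0$. By (\ref{eq_almhol}) for this pair, $\| s_p - B_p^Y s_p \| \to 0$. Take $g_p := B_p^Y s_p / \| B_p^Y s_p \|$.
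\end{proof}

\begin{proof}[Proof of (\ref{eq_norm})]
	By (\ref{eq_isom}), for $g \in \hol_p^Y$ of unit norm, $\| G_p g \|^2 = \int_Y \kappa |g|^2 dv_Y + O(\eps_p)$. Hence $\limsup \| G_p B_p^Y \|^2 \leq \sup \kappa$. Lemma \ref{lem_peak} gives $\liminf \| G_p B_p^Y \|^2 \geq \kappa(y_0)$ for every $y_0 \in Y$. So $\| G_p B_p^Y \|^2 \to \sup \kappa$, and we conclude by (\ref{eq_cutoff}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_der}]
	By (\ref{eq_main}) and (\ref{eq_norm}), $\| \ext_p \| = O(p^{-q/2})$. Apply (\ref{eq_cauchy}) to $\ext_p g$.
\end{proof}

\subsection{The role of the second fundamental form, a proof of (\ref{eq_nongeod})}\label{sect_lower}

Assume (\ref{eq_riem}) and $A \not\equiv 0$. We show that the main term of (\ref{eq_dbar}) keeps $G_p g$ away from all holomorphic sections.

As $A(u)$ is skew-symmetric and exchanges $TY$ and $N$, we can fix smooth compactly supported sections $V$ of $TY$ and $\nu$ of $N$ such that the vector field $W := A(V) \nu$ on $Y$ is nonzero at some point $y_0$. Let $g_p$ be the sections of Lemma \ref{lem_peak} at $y_0$, and put $\sigma_p := \nabla_W g_p$. By (\ref{eq_cauchy}),
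\begin{equation}\label{eq_sigma}
	\| \sigma_p \| = O(p^{\frac12}), \qquad \| \nabla \sigma_p \| = O(p).
\end{equation}

\begin{lem}\label{lem_comm}
	As $p \to \infty$, we have $p^{-1} \| \sigma_p \|^2 \to \pi |W(y_0)|^2$.
\end{lem}

\begin{proof}
	We compute a commutator in two ways. Since $g_p$ is holomorphic, $\nabla_{JW} g_p = \imun \sigma_p$, and integration by parts gives
	\[
		\big\langle [\nabla_W, \nabla_{JW}] g_p, g_p \big\rangle = - 2 \imun \| \sigma_p \|^2 + O(p^{\frac12}).
	\]
	On the other hand, $[\nabla_W, \nabla_{JW}] = - 2 \pi \imun \, p |W|^2 + R^F(W, JW) + \nabla_{[W, JW]}$ by (\ref{eq_omega}). Therefore $\| \sigma_p \|^2 = \pi p \int_Y |W|^2 |g_p|^2 dv_Y + O(p^{1/2})$, and Lemma \ref{lem_peak} applies.
\end{proof}

\begin{proof}[Proof of (\ref{eq_nongeod})]
	Extend $V$ to $U$ by parallel transport along normal geodesics, and consider the operator and the test section
	\[
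		D := \tfrac12 \big( \nabla_V + \imun \nabla_{JV} \big), \qquad \phi_p(y, Z) := \big( Z, \nu(y) \big) \cdot (G_p \sigma_p)(y, Z).
	\]
	The sections $\phi_p$ are supported in a fixed compact subset of $U$. By (\ref{eq_der}), we have $| \nabla G_p \sigma_p | \leq C \gamma_p ( |\nabla \sigma_p| + p |Z| |\sigma_p| )$. So (\ref{eq_moments}) and (\ref{eq_sigma}) give
	\begin{equation}\label{eq_phi}
		\| \phi_p \| \leq C p^{-\frac12} \| \sigma_p \| = O(1), \qquad
		\| \nabla \phi_p \| \leq C \big( \| \sigma_p \| + p^{-\frac12} \| \nabla \sigma_p \| \big) = O(p^{\frac12}).
	\end{equation}
	From (\ref{eq_dbar}) and (\ref{eq_phi}), we get
	\[
		\langle D G_p g_p, \phi_p \rangle
		= - \int_Y \int_{N_y} \chi_p^2 \, (Z, \nu) \, \big\langle \nabla_{A(V) Z} \, g_p, \sigma_p \big\rangle \, \kappa_N \, dZ \, dv_Y + O(p^{-\frac12}).
	\]
	Each real coordinate of $Z$ has variance $\frac{1}{2 \pi p}$ for the measure $\gamma_p^2 dZ$, and $\kappa_N = 1 + O(|Z|^2)$. Hence $\int_{N_y} \chi_p^2 \, (Z, \nu) \, Z \, \kappa_N \, dZ = \frac{\nu}{2 \pi p} + O(p^{-2})$. As $\| \nabla g_p \| \| \sigma_p \| = O(p)$, Lemma \ref{lem_comm} shows that
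	\begin{equation}\label{eq_limit}
		\langle D G_p g_p, \phi_p \rangle = - \frac{\| \sigma_p \|^2}{2 \pi p} + O(p^{-\frac12}) \ \longrightarrow \ - \frac12 |W(y_0)|^2 \neq 0.
	\end{equation}
	Now let $f \in \hol_p^X$ be arbitrary. Then $Df = 0$, so integration by parts and (\ref{eq_phi}) give
	\[
		| \langle D G_p g_p, \phi_p \rangle | = | \langle D (G_p g_p - f), \phi_p \rangle | \leq C p^{\frac12} \| G_p g_p - f \|.
	\]
	Comparing with (\ref{eq_limit}), we find $c > 0$ such that $\| G_p g_p - f \| \geq c \, p^{-1/2}$ for all large $p$ and all $f \in \hol_p^X$. Taking $f = p^{q/2} \ext_p g_p$ and using (\ref{eq_cutoff}), we obtain (\ref{eq_nongeod}). This completes the proof of Theorem \ref{thm_main}.
\end{proof}

\end{document}
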